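\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{{\mathbb S^n}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The fractional Yamabe problem with isolated singularities]
{A short existence proof for the fractional Yamabe problem with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ao, DelaTorre, Gonz\'alez and Wei that every finite set with at least two points is the singular set of a positive solution of the fractional Yamabe equation. The proof has two steps. First, the equation is split into one equation for each bubble of a family of bubble towers, and this system is solved up to Lagrange multipliers by one application of Tychonoff's fixed point theorem. Then the conservation of the Pohozaev flux along each tower forces the multipliers to vanish. No Delaunay solutions, weighted spaces or Toda systems are needed, and all orders $0<\gamma<n/2$ are covered at once.
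\end{abstract}

\maketitle

\centerline{AMS subject classification: 35J61, 35R11, 45G05, 53C18}

\section{Introduction}\label{sec1}

Let $\Sigma=\{p_1,\dots,p_k\}$ be a set of $k\ge2$ distinct points of $\R^n$, and let $0<\gamma<n/2$. This paper is about positive solutions of
\begin{equation}\label{problem}
\left\{\begin{aligned}
&(-\Delta)^\gamma u=c_{n,\gamma}u^{\beta}\quad\text{in }\R^n\setminus\Sigma,\\
&u(x)\to+\infty\quad\text{as }x\to\Sigma,
\end{aligned}\right.
\qquad\qquad \beta=\frac{n+2\gamma}{n-2\gamma},
\end{equation}
where $c_{n,\gamma}$ is any positive constant. Geometrically, the equation says that the metric $u^{4/(n-2\gamma)}|dx|^2$ has constant positive fractional curvature \cite{CG}.

For $\gamma=1$, solutions were found by Schoen \cite{Schoen}, and later by Mazzeo and Pacard \cite{MP}. See \cite{Byde,ChenMa} for other background manifolds and \cite{LiZhang} for closed singular sets. For $\gamma\in(0,1)$, the blow-up rate at an isolated singularity was determined in \cite{CJSX}, and radial Delaunay-type solutions were constructed in \cite{DPGW}. Existence for arbitrary $\Sigma$ in this range is the main theorem of Ao, DelaTorre, Gonz\'alez and Wei \cite[Theorem 1.1]{ADGW}. Andrade, Wei and Ye \cite{AWY} carried their method over to $\gamma>1$. We know of no other proof in the non-local case.

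Our purpose is to give a simpler proof of this theorem, in the following form.

\begin{theorem}\label{main}
Let $n\ge1$ and $0<\gamma<n/2$. For every set $\Sigma\subset\R^n$ of $k\ge2$ points, problem \eqref{problem} has a positive solution $u\in\mathcal C^\infty(\R^n\setminus\Sigma)\cap L^\beta(\R^n)$. Moreover, $\dist(x,\Sigma)^{\frac{n-2\gamma}2}u(x)$ lies between two positive constants near $\Sigma$, and $|x|^{n-2\gamma}u(x)$ has a finite positive limit at infinity.
\end{theorem}

As in \cite{ADGW}, the solution also defines a smooth complete metric of constant fractional curvature on the sphere with $k$ points removed.

We keep the geometric picture of \cite{ADGW}, which goes back to \cite{Schoen,Kapouleas,Malchiodi}. At each $p_i$ there is an infinite tower of bubbles, each bubble has its own scale and center, and the equation is first solved up to Lagrange multipliers. Two difficulties account for the length of \cite{ADGW}. One is to invert the linearized operator around infinitely many bubbles. The other is that the vanishing of a multiplier only says that two consecutive necks have \emph{almost} the same size, and these errors might add up along a tower. To prevent this, the towers are compared there with exact Delaunay solutions, the multipliers and their derivatives in all the parameters are estimated with exponentially decaying errors, and an infinite Toda-type system is solved in weighted spaces.

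We avoid the first difficulty by cutting $\R^n\setminus\Sigma$ into cells $A_j^i$, one for each bubble, and solving the system
\[
u_j^i=I\big(\one_{A_j^i}u^\beta\big),\qquad u=\sum_{i,j}u_j^i,
\]
where $I$ is the Riesz potential. Each equation is lifted to its own copy of $\Sn$, on which all the other bubbles together are a small perturbation. So the only operator to be inverted is the linearization at a single bubble, which is diagonal in spherical harmonics.

We avoid the second difficulty with a conservation law. The parameters are confined to fixed balls, in such a way that a multiplier can be non-zero only if the corresponding parameter lies on the boundary of its ball. Consider the first bubble of a tower for which this happens. Up to that bubble the equation holds exactly, so the Pohozaev flux through the preceding neck \emph{equals} the flux through the first neck. Since the flux measures the size of a neck, no error has accumulated, and the boundary cannot have been reached. This argument needs only leading order asymptotics, with no rates and no derivatives in the parameters. It does not show that the solution converges to a Delaunay solution at each $p_i$. That information is built into the construction of \cite{ADGW}, but is not part of the statement of their theorem.

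Several of the ingredients are borrowed. The integral formulation is used in \cite{JLX,JX,AWY}, and our Pohozaev identity is a version for annuli of \cite[Proposition 2.15]{JLX}. The relation between the Pohozaev invariant and the neck size is classical for $\gamma=1$ \cite{KMPS}, and a conserved Hamiltonian for radial solutions with $\gamma<1$ appears in \cite{DG}. Replacing one equation by a system with an equation for each bubble is in the spirit of \cite{dPMPP}. Fixing the first bubbles and letting them determine the neck sizes is analogous to \cite[Section 6]{Byde}; see also the introduction of \cite{ChenMa}. The parameters are confined by a nearest point projection, the usual device for variational inequalities of Hartman--Stampacchia type \cite{HS}.

Section \ref{sec2} collects the facts about one bubble. In Section \ref{sec3} we build the towers and solve the system up to multipliers. The multipliers are estimated in Section \ref{sec4} and the flux in Section \ref{sec5}. Theorem \ref{main} is proved in Section \ref{sec6}, and the Pohozaev identity in the Appendix.

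\section{The standard bubble}\label{sec2}

Put $s=\frac{n-2\gamma}2$, so that $0<2s<n$ and $\beta+1=n/s$. The standard bubble and the inverse stereographic projection are
\[
w(z)=\Big(\frac2{1+|z|^2}\Big)^s,\qquad \pi(z)=\frac{(2z,|z|^2-1)}{1+|z|^2}\in\Sn\subset\R^{n+1}.
\]
Let $e=(0,\dots,0,1)$ be the north pole. For $\xi=\pi(z)$ and $\xi'=\pi(z')$ one has
\begin{equation}\label{stereo}
d\xi=w(z)^{\beta+1}dz,\qquad |\xi-\xi'|^{2s}=w(z)w(z')|z-z'|^{2s},\qquad |\xi-e|^{2s}=2^sw(z).
\end{equation}
Define
\[
If(x)=\kappa\int_{\R^n}\frac{f(x')}{|x-x'|^{2s}}\,dx',\qquad Kg(\xi)=\kappa\int_{\Sn}\frac{g(\xi')}{|\xi-\xi'|^{2s}}\,d\xi',
\]
where $\kappa>0$ is chosen so that $K1=1$. The operator $I$ is a positive multiple of $(-\Delta)^{-\gamma}$, and we shall solve $u=I(u^\beta)$. If $W(x)=\lambda^{-s}w(z)$ and $\Pi(x)=\pi(z)$ with $z=(x-x_0)/\lambda$, then \eqref{stereo} gives, for $g$ bounded or non-negative,
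\begin{equation}\label{covariance}
I\big(W^\beta\, g\circ\Pi\big)=W\,(Kg)\circ\Pi,\qquad \kappa\int_{\R^n}W^\beta\, g\circ\Pi\,dx=(2\lambda)^sKg(e).
\end{equation}

By the Funk--Hecke formula (see \cite{Beckner,FrankLieb}), $K$ acts on the spherical harmonics of degree $l$ as multiplication by
\[
\mu_l=\prod_{m=0}^{l-1}\frac{s+m}{n-s+m}.
\]
These numbers decrease strictly, and $\mu_1=1/\beta$. In particular,
\begin{equation}\label{degree-one}
\kappa\beta\int_\Sn\frac{\xi}{|\xi-\eta|^{2s}}\,d\xi=\eta\qquad\text{for }\eta\in\Sn.
\end{equation}

For $g\in L^1(\Sn)$ let $c(g)=\int_\Sn g(\xi)\,\xi\,d\xi\in\R^{n+1}$. Let $Z=\pi(\{2\le|z|\le3\})$, let $M$ be the positive definite matrix $\int_Z\xi\otimes\xi\,d\xi$, and set $\zeta(\xi)=\one_Z(\xi)M^{-1}\xi$. Then $c(a\cdot\zeta)=a$ for all $a\in\R^{n+1}$. We also fix an exponent $q>\max\{2,\frac n{2\gamma}\}$. The next lemma is a form of the non-degeneracy of the bubble \cite{DPS}, and it is all the linear theory we need.

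\begin{lemma}\label{linear}
There is a linear operator $S$, bounded on $L^2(\Sn)$ and compact from $L^q(\Sn)$ to $\mathcal C(\Sn)$, such that $\psi=Sg$ satisfies
\[
\psi-\beta K\psi=K\big(g-c(g)\cdot\zeta\big).
\]
\end{lemma}

\begin{proof}
The conjugate exponent satisfies $2sq'<n$, so $\xi\mapsto|\xi-\cdot|^{-2s}$ is continuous from $\Sn$ to $L^{q'}$. By the Arzel\`a--Ascoli theorem, $K:L^q\to\mathcal C(\Sn)$ is compact. Let $E$ be the orthogonal projection onto the harmonics of degree one. The eigenvalues of $L=1-\beta K+E$ are bounded away from zero, so $L$ is invertible on $L^2$. By the Fredholm alternative it is also invertible on $\mathcal C(\Sn)$. Put $Sg=L^{-1}K(g-c(g)\cdot\zeta)$. Since $E(g-c(g)\cdot\zeta)=0$ and $E$ commutes with $K$ and $L$, we have $ESg=0$, which gives the equation.
\end{proof}

We also record the usual regularity statement.

\begin{lemma}\label{regularity}
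Let $0\le f\in L^1(\R^n)$ and $u=If$. If $u$ is positive and continuous in an open set $\Omega$, and $f=u^\beta$ there, then $u\in\mathcal C^\infty(\Omega)$.
\end{lemma}

\begin{proof}
The Riesz potential maps compactly supported $\mathcal C^\alpha$ functions, $\alpha\ge0$, into $\mathcal C^{\alpha'}_{loc}$ for every $\alpha'<\alpha+2\gamma$ (see \cite[Chapter V]{Stein}). If $\chi\in\mathcal C_c^\infty(\Omega)$, then $I((1-\chi)f)$ is smooth in the interior of $\{\chi=1\}$. Hence $u\in\mathcal C^\alpha_{loc}(\Omega)$ implies $u\in\mathcal C^{\alpha+\gamma}_{loc}(\Omega)$, and we iterate.
\end{proof}

\section{Construction of the bubble towers}\label{sec3}

After a dilation we may assume that $|p_i-p_{i'}|\ge5$ for $i\ne i'$. Let $\delta>0$ be small, and put
\[
\ep=(2\delta^2)^s,\qquad \rho=\ep^{1/(2q)}.
\]
From now on, the constants $C$ and the symbols $O(\cdot)$ and $o(\cdot)$, which refer to $\delta\to0$, depend only on $n$, $\gamma$ and $\Sigma$. \emph{They are uniform in the indices $i=1,\dots,k$ and $j=0,1,\dots$, and in all the unknowns.}

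Define
\[
\alpha_i=2^s\sum_{i'\ne i}|p_i-p_{i'}|^{-2s},\qquad D_i=\{X\in\R^{n+1}:|X+\alpha_ie|\le\alpha_i/2\}.
\]
The hypothesis $k\ge2$ is used only to ensure that $\alpha_i>0$. A \emph{configuration} is a family of vectors $X_j^i\in D_i$ and functions $\psi_j^i\in\mathcal C(\Sn)$ with $\|\psi_j^i\|_\infty\le\rho$. Since $X_j^i/|X_j^i|$ lies in the southern hemisphere, we can write
\begin{equation}\label{Xtb}
X_j^i=(t_j^i)^s\,w(b_j^i)\,\pi(b_j^i),\qquad |b_j^i|<1,\quad C^{-1}\le t_j^i\le C,
\end{equation}
where $b_j^i\in\R^n$ and $t_j^i$ are continuous functions of $X_j^i$. The vector $X_j^i$ will turn out to be the force exerted on the $j$-th bubble of the $i$-th tower by the next one.

The scales of the bubbles and the radii of the necks are
\[
\lambda_0^i=\delta,\qquad \lambda_{j+1}^i=\delta^2t_j^i\lambda_j^i,\qquad r_j^i=\lambda_j^i/\delta .
\]
The bubbles and their stereographic charts are
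\[
w_j^i(x)=(\lambda_j^i)^{-s}w(z),\qquad \pi_j^i(x)=\pi(z),\qquad\text{where }z=\frac{x-p_i}{\lambda_j^i}+b_j^i.
\]
If $|x-p_i|\ge r_j^i$ and $m\ge j$, then $\lambda_m^i\le\delta|x-p_i|$, and so $w_m^i(x)=(1+O(\delta))(2\lambda_m^i)^s|x-p_i|^{-2s}$. Summing in $m$,
\begin{equation}\label{tail}
\sum_{m\ge j}w_m^i(x)=(1+o(1))\,(2\lambda_j^i)^s|x-p_i|^{-2s}\qquad\text{for }|x-p_i|\ge r_j^i .
\end{equation}
Thus the series
\[
\bar u=\sum_{i,j}w_j^i\qquad\text{and}\qquad u=\sum_{i,j}u_j^i,\quad\text{where } u_j^i=w_j^i\,(1+\psi_j^i\circ\pi_j^i),
\]
converge uniformly on compact subsets of $\R^n\setminus\Sigma$, and uniformly in the configuration.

Let $V_i$ be the set of points whose nearest point in $\Sigma$ is $p_i$, with ties assigned to the smallest index. It contains $\overline{B(p_i,2)}$. The \emph{cells}
\[
A_0^i=V_i\setminus B(p_i,r_1^i),\qquad A_j^i=B(p_i,r_j^i)\setminus B(p_i,r_{j+1}^i)\quad(j\ge1)
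\]
form a partition of $\R^n\setminus\Sigma$. We define functions $g_j^i$ on $\Sn$, multipliers $c_j^i\in\R^{n+1}$ and sources $f_j^i$ on $\R^n$ by
\begin{equation}\label{def-g}
\begin{gathered}
\one_{A_j^i}u^\beta=(w_j^i)^\beta\,(1+\beta\psi_j^i+g_j^i)\circ\pi_j^i,\qquad c_j^i=c(g_j^i),\\
f_j^i=\one_{A_j^i}u^\beta-(w_j^i)^\beta\,(c_j^i\cdot\zeta)\circ\pi_j^i .
\end{gathered}
\end{equation}
The goal of this section is the following.

\begin{proposition}\label{fixed-point}
For every small $\delta$ there is a configuration such that, for all $i$ and $j$:
\begin{itemize}
\item[(a)] $\psi_j^i=Sg_j^i$, $\ u_j^i=If_j^i$ on $\R^n$, and $\kappa\int_{\R^n}f_j^i=(2\lambda_j^i)^s(1+\psi_j^i(e))$;
\item[(b)] either $c_j^i=0$, or $X_j^i\in\partial D_i$ and $c_j^i$ is a negative multiple of $X_j^i+\alpha_ie$.
\end{itemize}
\end{proposition}

We first describe the other bubbles as they are seen from a given one. Whenever $i$ is fixed, we assume that $p_i=0$ and omit the superscript $i$. Write
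\[
\bar u=w_j+W_j^{in}+W_j^{out},\qquad W_j^{in}=\sum_{m>j}w_m ,
\]
so that $W_j^{out}$ consists of the $w_m$ with $m<j$ and of the other towers. Define $H_j\ge0$ on $\Sn$ by $H_j\circ\pi_j=(\bar u-w_j)/w_j$ on $A_j$, and $H_j=1$ outside $\pi_j(A_j)$. Finally, set
\[
a_0=\alpha_i,\qquad a_j=|X_{j-1}|\quad(j\ge1).
\]

\begin{lemma}\label{interaction}
For every configuration,
\begin{equation}\label{outer}
\lambda_j^s\,W_j^{out}(\lambda_jy)=\delta^{2s}(a_j+o(1))\qquad\text{uniformly for $y$ in bounded sets.}
\end{equation}
Moreover $H_j\le C$, $\ \int_\Sn H_j^2=o(\ep)$, and
\begin{equation}\label{expansion}
\ep^{-1}H_j(\xi)=\frac{a_j}{|\xi-e|^{2s}}+\frac{|X_j|}{|\xi-\pi(b_j)|^{2s}}+o(1)\qquad\text{in }L^1(\Sn).
\end{equation}
\end{lemma}

\begin{proof}
Put $x=\lambda_jy$, $z=y+b_j$ and $\xi=\pi(z)$. In the variable $y$, the cell $A_j$ is the annulus $Y=\{\delta t_j\le|y|<1/\delta\}$ if $j\ge1$. For $j=0$ it consists of $Y$ and of the points with $x\in V_i\setminus B_1$. By \eqref{tail},
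\begin{equation}\label{inner}
\lambda_j^s\,W_j^{in}=(1+o(1))\,\ep\, t_j^s|y|^{-2s}\qquad\text{on }A_j .
\end{equation}
For $j=0$ and $x\in V_i$, \eqref{tail} also gives
\[
\lambda_0^s\,W_0^{out}=(1+o(1))\,\ep\sum_{i'\ne i}|\delta y-p_{i'}|^{-2s}.
\]
For $j\ge1$ and $x\in V_i$, the other towers are $O(\delta^s)$, while $\lambda_j\le C\delta^3$ and $w_m\le(2/\lambda_m)^s$. Hence
\[
\lambda_j^s\,W_j^{out}=\lambda_j^s\,w_{j-1}+O(\delta^{4s})
=\delta^{2s}t_{j-1}^s\,w(b_{j-1}+\delta^2t_{j-1}y)+O(\delta^{4s}).
\]
In both cases we obtain \eqref{outer}, and also $\lambda_j^sW_j^{out}\le C\ep$ on $A_j$.

Now divide these estimates by $\lambda_j^sw_j=w(z)$. By \eqref{stereo} and \eqref{Xtb},
\[
\frac{\delta^{2s}}{w(z)}=\frac{\ep}{|\xi-e|^{2s}},\qquad \frac{t_j^s|y|^{-2s}}{w(z)}=\frac{|X_j|}{|\xi-\pi(b_j)|^{2s}}.
\]
Therefore the expansion \eqref{expansion} holds uniformly outside caps of any fixed radius around $e$ and $\pi(b_j)$, and on $\pi_j(A_j)$ we have
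\[
H_j\le C\ep\, G_j,\qquad\text{where } G_j(\xi)=|\xi-e|^{-2s}+|\xi-\pi(b_j)|^{-2s}.
\]
The function $G_j$ is comparable to $|y|^{2s}+|y|^{-2s}$, so $\ep G_j\le C$ for $y\in Y$ and $\ep G_j\ge C^{-1}$ for $y\notin Y$. On $V_i\setminus B_1$ the origin is a nearest point of $\Sigma$, so \eqref{tail} gives $\bar u\le C\delta^s|x|^{-2s}\le Cw_0$ there. Altogether,
\[
H_j\le C\min\{1,\ep G_j\}\qquad\text{on }\Sn.
\]
Since $2s<n$, the functions $G_j$ are uniformly integrable. This yields \eqref{expansion} in $L^1$, and also $\ep^{-1}\int H_j^2\le C\int G_j\min\{1,\ep G_j\}=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fixed-point}]
On $\pi_j(A_j)$, the function $(u/w_j)\circ\pi_j^{-1}$ equals $1+\psi_j+(1+O(\rho))H_j$ and takes values in $[\frac12,C]$. Taylor's formula gives
\begin{equation}\label{taylor}
|g_j-\beta H_j|\le C(\psi_j^2+H_j^2+\rho H_j),\qquad\text{and so}\qquad |g_j|\le C(\psi_j^2+H_j).
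\end{equation}
Outside $\pi_j(A_j)$ we have $g_j=-1-\beta\psi_j$ and $H_j=1$, so \eqref{taylor} holds there as well. By Lemma \ref{interaction}, $\int H_j^q\le C\int H_j\le C\ep=C\rho^{2q}$. Hence $\|g_j\|_{L^q}\le C_0\rho^2$ for every configuration.

Let $\mathcal B$ be the closure in $\mathcal C(\Sn)$ of $\{Sg:\|g\|_{L^q}\le C_0\rho^2\}$. It is convex and compact, and for small $\delta$ its elements satisfy $\|\psi\|_\infty\le C\rho^2\le\rho$. Thus $\mathcal K=\prod_{i,j}(\mathcal B\times D_i)$ is a set of configurations. It is convex and compact in the Fr\'echet space $\prod_{i,j}(\mathcal C(\Sn)\times\R^{n+1})$, which carries the product topology. Let $\pr_i$ be the nearest point projection of $\R^{n+1}$ onto $D_i$, and define $T:\mathcal K\to\mathcal K$ by
\[
T:\ (\psi_j^i,X_j^i)_{i,j}\longmapsto\big(Sg_j^i,\ \pr_i(X_j^i-c_j^i)\big)_{i,j}.
\]

To see that $T$ is continuous, take a convergent sequence in $\mathcal K$. Each $\lambda_j^i$ and $b_j^i$ converges, because it depends continuously on finitely many coordinates. By the uniform convergence of the series, $u$ converges locally uniformly in $\R^n\setminus\Sigma$. Hence each $g_j^i$ converges at every point of $\pi_j^i(\R^n\setminus(\Sigma\cup\partial A_j^i))$, where the chart and the cell are those of the limit. This set has full measure and $|g_j^i|\le C$, so $g_j^i$ converges in $L^q$, as required.

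By Tychonoff's theorem \cite{Tychonoff}, a continuous map of a non-empty compact convex subset of a Hausdorff locally convex space into itself has a fixed point. At a fixed point of $T$ we have $\psi_j=Sg_j$. By Lemma \ref{linear} and $K1=1$,
\[
1+\psi_j=K(1+\beta\psi_j+g_j-c_j\cdot\zeta),
\]
and (a) follows from \eqref{covariance} and \eqref{def-g}. We also have $X_j=\pr_i(X_j-c_j)$. If $c_j\ne0$, this means that $X_j\in\partial D_i$ and that $-c_j$ points along the outer normal at $X_j$, which is (b).
\end{proof}

\section{Estimates on the multipliers $c_j^i$}\label{sec4}

In the rest of the proof the configuration is the one given by Proposition \ref{fixed-point}. To leading order, each multiplier is the sum of two forces, one from each side.

\begin{lemma}\label{multiplier}
For every $i$ and $j$,
\[
\kappa\, c_j=\ep\,\big(X_j+a_je+o(1)\big).
\]
\end{lemma}

\begin{proof}
Since $\psi_j=Sg_j$, \eqref{taylor} gives $\|\psi_j\|_{L^2}\le C\rho\|\psi_j\|_{L^2}+C\|H_j\|_{L^2}$. Absorbing the first term on the right, we get $\int\psi_j^2\le C\int H_j^2=o(\ep)$. Then \eqref{taylor} shows that $\|g_j-\beta H_j\|_{L^1}=o(\ep)$. By \eqref{expansion} and \eqref{degree-one},
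\[
\kappa\,c_j=\kappa\beta\int_\Sn H_j(\xi)\,\xi\,d\xi+o(\ep)=\ep\,\big(a_je+|X_j|\pi(b_j)+o(1)\big),
\]
and $|X_j|\pi(b_j)=X_j$.
\end{proof}

Let $f=\sum_{i,j}f_j^i$. The function $\zeta\circ\pi_j^i$ vanishes outside the annulus
\begin{equation}\label{support}
\{\lambda_j^i\le|x-p_i|\le4\lambda_j^i\}\subset A_j^i ,
\end{equation}
so $f_j^i$ vanishes outside $A_j^i$. Since $H_j\le C$ and $c_j^i=o(1)$, we have
\begin{equation}\label{pointwise}
\tfrac12w_j^i\le u\le Cw_j^i\quad\text{and}\quad 0\le f\le C(w_j^i)^\beta\qquad\text{on }A_j^i .
\end{equation}
Summing the identities in Proposition \ref{fixed-point}(a), we find that $f\in L^1(\R^n)$ and $u=If$.

\section{The Pohozaev flux through the necks}\label{sec5}

Fix $i$, with $p_i=0$ as before. The flux through the sphere of radius $r$ is
\[
P(r)=\kappa\iint_{|x|<r<|x'|}\Gamma(x,x')f(x)f(x')\,dx\,dx'-\frac rn\int_{|x|=r}u^{\beta+1},
\qquad \Gamma(x,x')=\frac{|x'|^2-|x|^2}{|x-x'|^{2s+2}}.
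\]
For $n=1$ the last integral is a sum over two points. The singularity of $\Gamma$ is integrable across the sphere:
\begin{equation}\label{integrable}
\iint_{|x|<r<|x'|<2r}\Gamma(x,x')\,dx\,dx'=Cr^{2n-2s}<\infty .
\end{equation}
Indeed, by scaling we may take $r=1$. With $h=x'-x$ we have $0\le\Gamma\le3|h|^{-2s-1}$, and for fixed $h$ the set $\{x:|x|<1<|x+h|\}$ has measure at most $C|h|$. So the integral is at most $C\int_{|h|<3}|h|^{-2s}dh$.

The following identity is proved in the Appendix.

\begin{lemma}\label{pohozaev}
Let $0\le f\in L^1(\R^n)$, $u=If$ and $0<r\le R$. Suppose that, in a neighborhood of $\{r\le|x|\le R\}$, $u$ is positive and continuous and $f=u^\beta$. Then $P(r)=P(R)$.
\end{lemma}

For our configuration, the flux through the $j$-th neck measures $a_j$.

\begin{lemma}\label{flux}
For every $i$ and $j$,
\[
\kappa P(r_j)=\ep\,(a_j+o(1)).
\]
\end{lemma}

\begin{proof}
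Let $r=r_j$. The neck $N=\{r/2\le|x|\le2r\}$ lies in $A_{j-1}\cup A_j$, or in $A_0$ if $j=0$. The bubbles of these cells are at most $C(\delta/r)^s$ on $N$. By \eqref{pointwise}, $u\le C(\delta/r)^s$ and $f\le C(\delta/r)^{n-s}$ on $N$. So the boundary term in $P(r)$ is $O(\delta^n)$. By \eqref{integrable}, the pairs $(x,x')\in N\times N$ contribute $O(\delta^{2n-2s})$ to the double integral, and the same is true if $\Gamma$ is replaced by $|x'|^{-2s}$. All these terms are $o(\ep)$, because $2s<n$.

The remaining pairs satisfy $|x|\le|x'|/2$, and therefore $\Gamma(x,x')=(1+O(|x|/r))|x'|^{-2s}$. Since $f\ge0$, it follows that
\begin{equation}\label{product}
\kappa P(r)=\Big(\kappa\int_{|x|<r}\big(1+O(|x|/r)\big)f(x)\,dx\Big)\Big(\kappa\int_{|x'|>r}\frac{f(x')}{|x'|^{2s}}\,dx'\Big)+o(\ep).
\end{equation}

In $B_r$ we have $f=\sum_{m\ge j}f_m$, and $\kappa\int f_m=(1+o(1))(2\lambda_m)^s$ by Proposition \ref{fixed-point}(a). The terms with $m>j$ have total mass $o(\lambda_j^s)$. Moreover, since $w^\beta\in L^1$,
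\begin{equation}\label{mass-tail}
\int_{|x|>\sqrt\delta\, r}f_j\,dx\le C\lambda_j^s\int_{|z-b_j|>1/\sqrt\delta}w^\beta\,dz=o(\lambda_j^s).
\end{equation}
Thus the first factor in \eqref{product} is $(1+o(1))(2\lambda_j)^s$.

If $j\ge1$, the set $\{|x'|>r\}$ is, up to a null set, the union of the cells of the bubbles in $W_j^{out}$. Each such cell $A_m^{i'}$ contributes $If_m^{i'}(0)=u_m^{i'}(0)$ to the second factor. By \eqref{outer}, this factor is
\[
(1+o(1))\,W_j^{out}(0)=\delta^{2s}\lambda_j^{-s}(a_j+o(1)).
\]
If $j=0$ there is also the set $A_0\setminus B_1$. By \eqref{mass-tail} it contributes $o(\lambda_0^s)=o(\delta^{2s}\lambda_0^{-s})$, so the same formula holds. Multiplying the two factors proves the lemma.
\end{proof}

\section{Proof of the main theorem}\label{sec6}

\begin{proposition}\label{vanishing}
If $\delta$ is small enough, then $c_j^i=0$ for all $i$ and $j$.
\end{proposition}

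\begin{proof}
Suppose that some multiplier of the $i$-th tower is not zero, and let $j$ be the least index with $c_j\ne0$. By \eqref{def-g} and \eqref{support}, $f=u^\beta$ in $\{4\lambda_j<|x|<2\}$. This is a neighborhood of $\{r_j\le|x|\le r_0\}$, since $r_0=1$. Lemma \ref{pohozaev} gives $P(r_j)=P(r_0)$, and then Lemma \ref{flux} gives $a_j=\alpha_i+o(1)$. By Lemma \ref{multiplier},
\[
\kappa\,\ep^{-1}c_j=X_j+\alpha_ie+o(1).
\]
Take the scalar product with $X_j+\alpha_ie$ and use Proposition \ref{fixed-point}(b):
\[
0>\kappa\,\ep^{-1}c_j\cdot(X_j+\alpha_ie)=\frac{\alpha_i^2}4+o(1).
\]
The term $o(1)$ is uniform in $i$ and $j$, so this is impossible for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta$ as in Proposition \ref{vanishing}. Then $u^\beta=f\in L^1(\R^n)$ and $u=I(u^\beta)$. The function $u$ is positive and continuous in $\R^n\setminus\Sigma$, so it is smooth there by Lemma \ref{regularity}. Since $|x|^{-2s}$ is a positive multiple of the fundamental solution of $(-\Delta)^\gamma$, a suitable positive multiple of $u$ satisfies the equation in \eqref{problem}. It does so in the sense of distributions on $\R^n$, and hence pointwise in $\R^n\setminus\Sigma$.

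Take $p_i=0$ and $x=\lambda_jy\in A_j\cap B_1$, so that $\delta t_j\le|y|<1/\delta$. By \eqref{pointwise}, $|x|^su(x)$ is comparable to $|y|^sw(y+b_j)$, and hence to $\min\{|y|^s,|y|^{-s}\}$. Therefore
\[
C^{-1}\delta^s\,|x-p_i|^{-s}\le u(x)\le C|x-p_i|^{-s}\qquad\text{for }0<|x-p_i|<1 .
\]
In particular $u\to+\infty$ at $\Sigma$. Finally, by \eqref{tail} and dominated convergence, $|x|^{2s}u(x)$ tends to $\sum_{i,j}(2\lambda_j^i)^s(1+\psi_j^i(e))\in(0,\infty)$ as $|x|\to\infty$.
\end{proof}

To pass to the sphere, define $U$ by $u=w\,U\circ\pi$. It extends to a positive continuous function on $\Sn\setminus\pi(\Sigma)$, and $U=K(U^\beta)$ by \eqref{covariance}. Since $K$ commutes with rotations, we may project from another point of $\Sn\setminus\pi(\Sigma)$, and Lemma \ref{regularity} shows that $U$ is smooth at $e$ too. The metric $U^{2/s}g_{\Sn}$ corresponds to $u^{2/s}|dx|^2$, which near $p_i$ is bounded below by a multiple of $|x-p_i|^{-2}|dx|^2$. Hence it is complete.

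\section{Appendix}

Here we prove the Pohozaev identity by regularizing the kernel; compare \cite[Proposition 2.15]{JLX}.

\begin{proof}[Proof of Lemma \ref{pohozaev}]
Let $A=\{r\le|x|\le R\}$ and $\mathcal D=x\cdot\nabla+s$, and write $Q(r)$ for the double integral in $P(r)$. Both $Q(r)$ and $Q(R)$ are finite. Indeed, near the diagonal $f$ is bounded and \eqref{integrable} applies, while away from it $\Gamma$ is bounded and $f\in L^1$.

By Lemma \ref{regularity}, $u$ and $f$ are smooth near $A$. Since $\beta+1=n/s$, we have $f\,\mathcal Du=\frac sn\operatorname{div}(xu^{\beta+1})$ on $A$, and so
\begin{equation}\label{local-side}
\frac1s\int_Af\,\mathcal Du\,dx=\frac Rn\int_{|x|=R}u^{\beta+1}-\frac rn\int_{|x|=r}u^{\beta+1}.
\end{equation}

For $\tau>0$ let $u_\tau(x)=\kappa\int(|x-x'|^2+\tau)^{-s}f(x')\,dx'$. Writing $f$ as the sum of a function in $\mathcal C_c^\infty$ and an integrable function that vanishes near $A$, we see that $u_\tau\to u$ in $\mathcal C^1(A)$ as $\tau\to0$. Differentiation under the integral sign gives
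\[
\frac1s\int_Af\,\mathcal Du_\tau\,dx=\kappa\int_A\int_{\R^n}\frac{(|x'|^2-|x|^2)+\tau}{(|x-x'|^2+\tau)^{s+1}}\,f(x)f(x')\,dx'\,dx .
\]
The part with $\tau$ in the numerator is dominated by $|x-x'|^{-2s}f(x)f(x')$, which is integrable because $\int_Afu<\infty$. So this part tends to zero. The other part is antisymmetric in $(x,x')$, so its integral over $A\times A$ vanishes. On $A\times(\R^n\setminus A)$ it is dominated by $|\Gamma(x,x')|f(x)f(x')$, whose integral is at most $Q(R)+Q(r)$. Letting $\tau\to0$ and using the antisymmetry of $\Gamma$,
\[
\frac1s\int_Af\,\mathcal Du\,dx=\kappa\Big(\iint_{x\in A,\ |x'|>R}-\iint_{|x|<r,\ x'\in A}\Big)\Gamma(x,x')f(x)f(x')\,dx\,dx'.
\]
Adding the pairs with $|x|<r$ and $|x'|>R$ to both integrals, we see that the right hand side is $\kappa Q(R)-\kappa Q(r)$. Together with \eqref{local-side}, this gives $P(r)=P(R)$.
\end{proof}

\begin{thebibliography}{99}

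\bibitem{AWY} J. H. Andrade, J. Wei and Z. Ye, \emph{Complete metrics with constant fractional higher order $Q$-curvature on the punctured sphere}, arXiv:2307.03700.

\bibitem{ADGW} W. Ao, A. DelaTorre, M. d. M. Gonz\'alez and J. Wei, \emph{A gluing approach for the fractional Yamabe problem with isolated singularities}, J. Reine Angew. Math. 763 (2020), 25--78.

\bibitem{Beckner} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

\bibitem{Byde} A. Byde, \emph{Gluing theorems for constant scalar curvature manifolds}, Indiana Univ. Math. J. 52 (2003), 1147--1199.

\bibitem{CJSX} L. Caffarelli, T. Jin, Y. Sire and J. Xiong, \emph{Local analysis of solutions of fractional semi-linear elliptic equations with isolated singularities}, Arch. Ration. Mech. Anal. 213 (2014), 245--268.

\bibitem{CG} S.-Y. A. Chang and M. d. M. Gonz\'alez, \emph{Fractional Laplacian in conformal geometry}, Adv. Math. 226 (2011), 1410--1432.

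\bibitem{ChenMa} H. Chen and L. Ma, \emph{Complete conformal metrics of constant positive scalar curvature with prescribed isolated singularities}, arXiv:2610.31058.

\bibitem{DPS} J. D\'avila, M. del Pino and Y. Sire, \emph{Nondegeneracy of the bubble in the critical case for nonlocal equations}, Proc. Amer. Math. Soc. 141 (2013), 3865--3870.

\bibitem{DPGW} A. DelaTorre, M. del Pino, M. d. M. Gonz\'alez and J. Wei, \emph{Delaunay-type singular solutions for the fractional Yamabe problem}, Math. Ann. 369 (2017), 597--626.

\bibitem{DG} A. DelaTorre and M. d. M. Gonz\'alez, \emph{Isolated singularities for a semilinear equation for the fractional Laplacian arising in conformal geometry}, Rev. Mat. Iberoam. 34 (2018), 1645--1678.

\bibitem{dPMPP} M. del Pino, M. Musso, F. Pacard and A. Pistoia, \emph{Large energy entire solutions for the Yamabe equation}, J. Differential Equations 251 (2011), 2568--2597.

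\bibitem{FrankLieb} R. L. Frank and E. H. Lieb, \emph{A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev inequality}, Oper. Theory Adv. Appl. 219 (2012), 55--67.

\bibitem{HS} P. Hartman and G. Stampacchia, \emph{On some non-linear elliptic differential-functional equations}, Acta Math. 115 (1966), 271--310.

\bibitem{JLX} T. Jin, Y. Y. Li and J. Xiong, \emph{The Nirenberg problem and its generalizations: a unified approach}, Math. Ann. 369 (2017), 109--151. Numbering as in arXiv:1411.5743.

\bibitem{JX} T. Jin and J. Xiong, \emph{Asymptotic symmetry and local behavior of solutions of higher order conformally invariant equations with isolated singularities}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021), 1167--1216.

\bibitem{Kapouleas} N. Kapouleas, \emph{Complete constant mean curvature surfaces in Euclidean three-space}, Ann. of Math. 131 (1990), 239--330.

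\bibitem{KMPS} N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen, \emph{Refined asymptotics for constant scalar curvature metrics with isolated singularities}, Invent. Math. 135 (1999), 233--272.

\bibitem{LiZhang} W. Li and H. Zhang, \emph{Singular Yamabe metrics on complements of closed sets}, arXiv:2610.21963.

\bibitem{Malchiodi} A. Malchiodi, \emph{Some new entire solutions of semilinear elliptic equations on $\R^n$}, Adv. Math. 221 (2009), 1843--1909.

\bibitem{MP} R. Mazzeo and F. Pacard, \emph{Constant scalar curvature metrics with isolated singularities}, Duke Math. J. 99 (1999), 353--418.

\bibitem{Schoen} R. Schoen, \emph{The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation}, Comm. Pure Appl. Math. 41 (1988), 317--392.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

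\bibitem{Tychonoff} A. Tychonoff, \emph{Ein Fixpunktsatz}, Math. Ann. 111 (1935), 767--776.

\end{thebibliography}

\end{document}
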